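\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{\large\bf The Alon--Tarsi number of planar graphs\\ from a single vertex ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhu's theorem that planar graphs have Alon--Tarsi number at most $5$. It consists of one rule for deleting vertices and one extremal choice, and uses neither Thomassen's induction nor the theory of Schnyder woods.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, with a variable $x_v$ for each vertex $v$. Its \emph{graph polynomial}, defined up to sign, is
$$P_G=\prod_{uv\in E(G)}(x_u-x_v).$$
A monomial \emph{occurs} in a polynomial if its coefficient is non-zero. The \emph{Alon--Tarsi number} $AT(G)$, introduced in \cite{JT}, is the least $k$ such that some monomial with all exponents less than $k$ occurs in $P_G$. It is an upper bound for the choice number \cite{AT} and for the paint number \cite{Sch}. Answering a question of Hefetz \cite{HE}, Zhu \cite{Zhu} strengthened Thomassen's $5$-choosability theorem \cite{TH} as follows.

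\begin{theorem}[Zhu]\label{main}
Every planar graph $G$ satisfies $AT(G)\le 5$.
\end{theorem}

Zhu's proof, the shorter one of Gu and Zhu \cite{GZ}, and that of Zhou, Zhu and Zhu \cite{ZZZ} all follow Thomassen's scheme. They establish a stronger statement about a plane graph with a distinguished boundary edge, by an induction with two cases. If the boundary has a chord, the graph is cut in two, one part gets a new distinguished edge, and the two solutions are combined. Otherwise a vertex is removed. Kozik and Podkanowicz \cite{KP} avoid this induction by using Schnyder woods, the nesting of their regions, and Brehm's theorem \cite{Br} on $3$-orientations without clockwise cycles.

The proof below needs neither the stronger statement nor these tools. The graph is never cut, there are no cases, and no terms have to be cancelled.

Its ingredients are borrowed. The arc weights and Observation \ref{obs} are from \cite{KP}, and a related device appears in \cite{GZ}. The way we orient the edges at a deleted vertex is also used in \cite{KP,ZZZ}. Repeatedly deleting a boundary vertex that lies on no chord gives a canonical ordering in the sense of de Fraysseix, Pach and Pollack \cite{FPP}; one-sided choices of such orderings are studied in \cite{Br,BBC}. Thus no novelty is claimed for the orientation. What appears to be new is the proof that it works. Property $(*)$ below, which is read off from the order of deletion, replaces both the chord case of \cite{Zhu,GZ,ZZZ} and the Schnyder theory in \cite{KP}.

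\section{A proof of Theorem \ref{main}}

In a \emph{weighted orientation} $D$ of a graph, each arc $e$ is either \emph{light}, with weight $w(e)=1$, or \emph{heavy}, with weight $w(e)=2$. For a set $R$ of arcs, let $w_R^+(v)$ and $w_R^-(v)$ be the total weights of the arcs of $R$ leaving and entering $v$. We call $R$ \emph{balanced} if $w_R^+(v)=w_R^-(v)$ for every vertex $v$.

\begin{definition}\label{good}
A weighted orientation is \emph{good} if
\begin{itemize}
\item[(i)] at most two light arcs and at most one heavy arc leave each vertex, and
\item[(ii)] no non-empty set of arcs is balanced.
\end{itemize}
\end{definition}

\begin{observation}\label{obs}
If $D$ is a good weighted orientation of $G$, then some monomial dividing $m=\prod_v x_v^{w_D^+(v)}$ occurs in $P_G$. In particular, $AT(G)\le5$.
\end{observation}

\begin{proof}
The polynomial
$$\prod_{e=(u,v)\in D}\bigl(x_u^{w(e)}-x_v^{w(e)}\bigr)
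=\sum_{R\subseteq D}(-1)^{|R|}\prod_v x_v^{\,w_D^+(v)-w_R^+(v)+w_R^-(v)}$$
is a multiple of $P_G$, so every monomial occurring in it is divisible by one occurring in $P_G$. By (ii), only $R=\emptyset$ contributes to $m$, so $m$ has coefficient $1$. By (i), its exponents are at most $4$.
\end{proof}

It remains to prove the following statement, which is essentially the main proposition of \cite{KP}.

\begin{theorem}\label{orient}
Every planar graph has a good weighted orientation.
\end{theorem}

\begin{proof}
Goodness passes to subgraphs, so we may take the graph to be a plane triangulation. Fix an edge $ab$ of its outer face. We delete the other vertices one at a time. As long as any of them remain, the inner faces will be triangles, and the outer face will be bounded by a cycle consisting of $ab$ and a path $B=v_1v_2\ldots v_n$ from $a$ to $b$. A \emph{chord} is an edge $v_iv_j$ with $j\ge i+2$. In particular, $ab$ is a chord.

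\medskip\noindent\textbf{The deletion rule.}
Choose a chord $v_iv_j$ with $j-i$ minimum, and put $v=v_{i+1}$ and $\ell(v)=v_i$. No chord ends at $v$, as it would cross $v_iv_j$ or be shorter. Hence the remaining neighbours of $v$, in their order around $v$, form a path $v_iu_1\ldots u_kv_{i+2}$ with $k\ge0$ and no $u_s$ on $B$. Create
$$\text{light arcs } (v,v_i),\ (v,v_{i+2})
\qquad\text{and heavy arcs } (u_1,v),\ldots,(u_k,v),$$
and delete $v$. The new path $B$ is obtained by writing $u_1\ldots u_k$ in place of $v$. When only $a$ and $b$ are left, create the light arc $(b,a)$, and delete $b$ and then $a$.

A vertex gets outgoing light arcs only when it is deleted, and an outgoing heavy arc only when it joins $B$. So (i) holds.

\medskip\noindent\textbf{The order of deletion.}
Order the vertices by the time of their deletion. Light arcs lead to later vertices and heavy arcs to earlier ones. Moreover:
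\begin{itemize}
\item[$(*)$] \emph{If a directed path $Q$ of heavy arcs leads from $z$ to $v\ne z$, then $\ell(v)$ is later than $z$.}
\end{itemize}
Indeed, just before its deletion, $v$ lies on $B$ strictly between the ends of the chosen chord $f$, and one of these ends is $\ell(v)$. Whenever a vertex of $Q$ other than $z$ is deleted, its predecessor on $Q$ is among the vertices written in its place. An end of a chord is never deleted. So, step by step until $z$ is deleted, some vertex of $Q$ lies on $B$ strictly between the ends of $f$, and $f$ stays a chord. Thus both ends of $f$ are later than $z$.

\medskip\noindent\textbf{The extremal choice.}
Suppose $R$ is non-empty and balanced, and let $z$ be the latest vertex incident with $R$. Some arc of $R$ leaves $z$, and by the choice of $z$ it is heavy. Starting at $z$, follow heavy arcs of $R$ as far as possible, to a vertex $v\neq z$. Then $w_R^+(v)=w_R^-(v)\ge2$, and no heavy arc of $R$ leaves $v$. So both light arcs leaving $v$ belong to $R$, and $\ell(v)$ is incident with $R$. By $(*)$ it is later than $z$, a contradiction. This proves (ii).
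\end{proof}

\section{The version with a boundary edge}

The stronger statement that carries the induction in \cite{Zhu} was not needed above, but the same orientation yields it.

\begin{theorem}[Zhu]
Let $ab$ be an edge on the outer face of a plane graph $G$. Then some monomial occurring in $P_{G-ab}$ has exponent $0$ at $a$ and $b$, at most $2$ at the other vertices of the outer face, and at most $4$ elsewhere.
\end{theorem}

\begin{proof}
Place a new vertex $c$ in the outer face and join it to all vertices of that face, in such a way that $abc$ bounds a face. Add edges to obtain a triangulation, take $abc$ as its outer face, and apply the deletion rule. The first vertex deleted is $c$, so every neighbour of $c$ other than $a$ and $b$ sends its only heavy arc to $c$. No arc leaves $a$, and only $(b,a)$ leaves $b$. Now restrict the orientation to $G-ab$ and apply Observation \ref{obs}.
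\end{proof}

\end{document}
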